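\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hodge}{Hodge}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mm}{\mathbf{m}}

\begin{document}
\title{Hodge and Tate cycles on fibre products of elliptic surfaces}
\author{Claude}
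\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Hodge conjecture for all fibre powers of a nonisotrivial elliptic surface, and for their toroidal compactifications, provided that the surface is not pulled back from one of countably many exceptional surfaces. The conjecture holds for the very general member of every family which is not pulled back from a single nonextremal surface. We prove similar results for the Tate conjecture, also over number fields, and for fibre products with distinct factors.
\end{abstract}
\maketitle

Let $f:\E\to Y$ be a nonisotrivial elliptic surface with a section, smooth over $U\subset Y$. Let $L=R^1f_*\Q|_U$, and let $V$ be the $n$th fibre power of $\E$ over $U$. Gordon \cite{G} proved the Hodge conjecture for the standard compactification of $V$ when $\E$ is an elliptic modular surface. Arapura \cite[thm 2.1]{A2} proved it for the very general member of a family of surfaces $\E_\lambda$, assuming that the Kodaira--Spencer map
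$$\kappa_\lambda:Gr_F^1H^1(U_\lambda,L_\C)\to Gr_F^0H^1(U_\lambda,L_\C)\otimes\Omega^1_\lambda$$
is injective at some point. For the compactification he also assumes semistability. His theorem covers the extremal surfaces, which are those with $\rho=h^{1,1}$ and finite Mordell--Weil group, as well as certain families of K3 surfaces. We know of no later improvement. The hypothesis on $\kappa_\lambda$ fails as soon as the very general member has a section of infinite order, for instance for every family of nonextremal rational elliptic surfaces.

In this article we remove both hypotheses, as far as this can be done without settling the conjecture for every individual surface. Theorem \ref{thm:main} shows that the Hodge conjecture holds, for all $n$, for the very general member of \emph{any} family, unless the whole family is pulled back from one fixed nonextremal surface. In that case the conjecture for the very general member is equivalent to the conjecture for a fixed surface. It follows that there is a countable set $\cS$ of elliptic surfaces such that the conjecture holds for every surface which is not a pullback of a member of $\cS$. For these surfaces the Hodge cycles on $V$ are polynomials in divisor classes. In this form the result is sharp: using a Ceresa cycle, we show that $\cS$ has to be infinite. We do not prove the Hodge conjecture for the members of $\cS$, nor that they are defined over $\Qb$.

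For the Tate conjecture the exclusions are explicit. It holds for all fibre powers of a surface over a finitely generated subfield of $\C$, provided that the surface is not pulled back from a nonextremal one over $\Qb$ (theorem \ref{thm:tate}). It also holds, for all $n$ at once, for most members over a number field of the families above (theorem \ref{thm:hilbert}). An example, with $\ell=2$, is $y^2=(t-6)x(x-1)(x-t)$. In the last section we allow distinct factors, and prove the Hodge conjecture for arbitrary fibre products of very general Weierstrass fibrations.

As in \cite{A2}, the Leray filtration and invariant theory reduce the problem to the groups $H^1(U_\lambda,S^mL)$ with $m$ odd. In place of an infinitesimal calculation, we determine the whole monodromy invariant part of these groups. The union of the curves $U_\lambda$ maps both to the parameter space and to the $j$-line, and we compare the two Leray spectral sequences. For $m\ge3$, the variation $S^mL$ has too many Hodge types to occur in the $H^1$ of the fibres of the second map, so invariant classes come from a fixed curve. This is a form of the familiar rigidity of normal functions of level greater than one. The infinitesimal method of Green, Voisin and Nori does not make these normal functions vanish, since odd symmetric powers over a modular curve are among the exceptions listed by Keast and Kerr \cite{KK}. A related comparison with a modular curve, for $m=1$, appears in \cite{An}. The specialization to number fields uses an argument of Serre \cite{Se}.

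\section{Hodge and Tate cycles over a curve}

Varieties are quasiprojective over $\C$, and $H_*$ denotes rational Borel--Moore homology. The Hodge and Tate conjectures for $Z$ are meant in Jannsen's sense \cite{J}: cycle classes span the Hodge, respectively Tate, cycles in $H_{2p}(Z)(-p)$ for all $p$. The functor $\Hodge(H)=\Hom(\Q(0),H)$ is exact on polarizable mixed Hodge structures with weights $\ge0$ \cite[lemma 1.1]{A2}.

We work in two settings. In the \emph{Hodge setting}, cohomology groups are mixed Hodge structures. In the \emph{Galois setting}, everything is defined over a finitely generated field $K\subset\C$, and cohomology groups are tensored with $\Q_\ell$ and viewed as $G_K$-modules. Call an object \emph{null} if it has no subquotient $\Q(0)$, respectively no nonzero subquotient on which $G_K$ acts through a finite group. This is unaffected by enlarging $K$. Null objects are closed under subquotients and extensions, and objects with positive weights are null. Call $Z$ \emph{good} if the quotient $C_p(Z)$ of $H_{2p}(Z)(-p)$ by the span of the cycle classes is null for all $p$. A good variety satisfies the Hodge, respectively Tate, conjecture. In the Hodge setting the converse holds, because $H_{2p}(Z)(-p)$ has weights $\ge0$ and its weight zero part is semisimple.

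\begin{lemma}\label{lemma:good}
The following hold in both settings.
\begin{enumerate}
\item Let $Z'\subset Z$ be closed. If $Z'$ and $Z-Z'$ are good, then so is $Z$. If $Z$ is good, then so is $Z-Z'$.
\item If $Z'\to Z$ is a proper surjection of smooth connected varieties of the same dimension, and $Z'$ is good, then so is $Z$.
\item A $\mathbb{G}_m^c$-torsor over a good variety is good.
\item A product of smooth curves of geometric genus $\le1$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
As in \cite[lemma 1.2]{A2}, we use localization. Cycles on $Z-Z'$ extend to $Z$, so
$$C_p(Z')\to C_p(Z)\to C_p(Z-Z')\to H_{2p-1}(Z')(-p)$$
is exact. The last term has positive weights, which gives (1). In (2), the pushforward on homology is surjective. A vector bundle over a good variety is good by homotopy invariance, and a torsor as in (3) is open in a vector bundle. These facts reduce (4) to a product of elliptic curves. For such a product the Hodge conjecture \cite{MZ} and the Tate conjecture \cite{LZ} hold, and the Galois action is semisimple \cite{F1}.
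\end{proof}

By an elliptic surface we always mean a nonisotrivial one with a section, over a smooth connected projective curve. Let $\E_1,\ldots,\E_r$ be elliptic surfaces over $Y$ whose geometric generic fibres are pairwise nonisogenous. Only $r=1$ is needed before section \ref{sec:distinct}. Let $U\subset Y$ be a nonempty affine open set over which they are smooth, and let $L_i$ be the weight one variation on $U$ given by $\E_i$. The monodromy of $\bigoplus L_i$ is Zariski dense in $SL_2^r$. Otherwise, by Goursat's lemma, two of the $L_i$ would become isomorphic on a finite cover, and by the theorem of the fixed part this would give an isogeny.

For $\mm=(m_1,\ldots,m_r)$, put $|\mm|=\sum m_i$ and
$$S^\mm=\bigotimes_i S^{m_i}L_i,\qquad P_\mm=W_{|\mm|+1}H^1(U,S^\mm)=IH^1(Y,S^\mm).$$
We use the mixed Hodge structures of \cite{Z,Sa}, which agree with those given by the Leray filtration \cite{A1}. The parabolic cohomology $P_\mm$ is pure of weight $|\mm|+1$ and independent of $U$. When $|\mm|=2q-1$, the quotient $H^1(U,S^\mm)(q)/P_\mm(q)$ has positive weights, so it is null. Let $D_i$ be the intersection of $H^1(U,L_i)(1)\subset H^2(\E_i|_U)(1)$ with the span of the divisor classes. In the Hodge setting, $H^1(U,L_i)(1)/D_i$ is null by the Lefschetz $(1,1)$ theorem.

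Let $g:V\to U$ be a fibre product of $n$ factors, each of which is one of the $\E_i|_U$. Let $\cD^p\subset H^{2p}(V)(p)$ be the span of the products of $p$ divisor classes. The next statement refines \cite[lemmas 2.4, 2.5]{A2}.

\begin{prop}\label{prop:leray}
In both settings, $H^{2p}(V)(p)/\cD^p$ is a quotient of a finite direct sum of objects of the form
$$H^1(U,L_i)(1)/D_i\qquad\text{or}\qquad H^1(U,S^\mm)(q),\quad 3\le|\mm|=2q-1\le n.$$
The maps from the summands of the second kind lift to maps into $H^{2p}(V)(p)$ which commute with pullback to finite covers of $U$.
\end{prop}

\begin{proof}
Write $R^a=R^ag_*\Q=\wedge^aR^1$. Since $U$ is affine, there is an exact sequence
$$0\to H^1(U,R^{2p-1})\to H^{2p}(V)\to H^0(U,R^{2p})\to0.$$
The invariants of $SL_2^r$ in a tensor product of copies of the $L_i$ are spanned by products of the symplectic forms \cite[prop F.13]{FH}. Hence $H^0(U,R^{2p})$ is spanned by products of elements of $H^0(U,R^2)$. The latter space is spanned by the pullbacks of zero sections and diagonals. So $H^1(U,R^{2p-1})(p)$ surjects onto $H^{2p}(V)(p)/\cD^p$.

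Decompose $R^{2p-1}(p)=N\oplus N'$ using the representation theory of $GL_2^r$ and $\wedge^2L_i=\Q(-1)$. Here $N$ is a sum of copies of the $L_i(1)$, and $N'$ is a sum of terms $S^\mm(q)$ with $3\le|\mm|=2q-1\le n$. The same result on invariants, applied to $L_i\otimes(R^1)^{\otimes(2p-1)}$, shows that multiplication
$$R^1(1)\otimes H^0(U,R^{2p-2})(p-1)\to N$$
is surjective. It splits, so $H^1(U,N)$ is spanned by products of $H^1(U,R^1)(1)$ with $\cD^{p-1}$. Finally, the products of the $D_i$ with $\cD^{p-1}$ lie in $\cD^p$.
\end{proof}

Next we compactify $V$, without assuming semistability. Blow up points of the singular fibres of each of the $n$ factors until these fibres are supported on simple normal crossing divisors. Let $T$ be the normalization of the fibre product of the resulting surfaces over $Y$. Each factor is locally given by $t=x^a$ or $t=x^ay^b$, so $V\subset T$ is a toroidal embedding without self-intersection \cite[chap II]{KKMS}. Its strata are smooth, and those over $y\in Y-U$ are the connected components of the preimages of products of strata of the factors. A projective subdivision of its cone complex into regular cones gives a smooth projective variety $X\supset V$. We call any such $X$ a \emph{toroidal model} of $V$.

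\begin{prop}\label{prop:toroidal}
In both settings, $X$ is good if and only if $V$ is good.
\end{prop}

\begin{proof}
By lemma \ref{lemma:good}(1), it is enough to show that the strata of $X$ over a point $y\in Y-U$ are good. Let $\Sigma$ be a stratum of $T$, and let $M^\Sigma$ be the lattice of boundary Cartier divisors on its star. If $\tau$ is a cone of the subdivision whose interior lies in the interior of the cone of $\Sigma$, then the corresponding stratum of $X$ is
$$\Spec_\Sigma\bigoplus_{D\in\tau^\perp\cap M^\Sigma}\mathcal{O}(-D)|_\Sigma.$$
This is a torsor over $\Sigma$ under a split torus. So it suffices to show that $\Sigma$ is good.

Choose a finite cover $Y'\to Y$ and a point $y'$ over $y$ whose ramification index $e$ is divisible by all the multiplicities in the fibres of the factors over $y$. The normalization of $s^e=x^a$ is smooth over the $s$-line, and that of $s^e=x^ay^b$ is a disjoint union of germs $uv=s^c$. Hence the normalized base change of the $i$th factor has a reduced nodal fibre $C_i$ over $y'$, whose nodes are exactly the points over the crossings. The curve $C_i$ is connected of arithmetic genus one, so its components have geometric genus $\le1$.

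The fibre product of these normalized surfaces is flat over $Y'$, with smooth general fibre and reduced fibre $\prod C_i$ over $y'$. So it is normal near this fibre, and there it is the normalization of $T\times_YY'$. We obtain a finite surjection $\prod C_i\to T_y$. Each connected component of the preimage of $\Sigma$ is a product of nodes and of components of the smooth loci of the $C_i$, and it is finite and surjective over $\Sigma$. Now apply parts (4) and (2) of lemma \ref{lemma:good}.
\end{proof}

By lemma \ref{lemma:good}(2), goodness passes from $X$ to any smooth projective model which it dominates. In the semistable case, Deligne's resolution \cite{D1}, which is the one used in \cite{A2}, is the blow up of a monomial ideal. It is therefore dominated by a toroidal model.

Our main tool is the following descent theorem. The \emph{level} of a Hodge structure is the largest difference $s-s'$ between two of its Hodge types $(s,t)$ and $(s',t')$. Thus $S^\mm$ has level $|\mm|$.

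\begin{thm}\label{thm:descent}
Let $\phi:\cU\to B$ be a smooth morphism of smooth connected varieties which is a topological fibre bundle with connected fibres. Let $\cW$ be a polarizable variation of Hodge structure of geometric origin on $B$, with absolutely irreducible monodromy. Let $\chi$ be a rank one local system on $\cU$ with monodromy in $\{\pm1\}$. Then
$$H^1(B,\cW\otimes\phi_*\chi)\to H^1(\cU,\phi^*\cW\otimes\chi)$$
is injective. It is bijective if $\cW$ has level at least $2$. If $\cW$ has type $\{(1,0),(0,1)\}$, its cokernel is of type $(1,1)$.
\end{thm}

\begin{proof}
Fix $x\in B$ and let $R=H^1(\phi^{-1}(x),\chi)$. By the Leray spectral sequence, the map is injective, and its cokernel is the image $A$ of the restriction
$$H^1(\cU,\phi^*\cW\otimes\chi)\to\cW_x\otimes R.$$
Restriction is a morphism of mixed Hodge structures, so $A$ is a mixed Hodge substructure. It is contained in the space of invariants $\Hom_{\pi_1(B)}(\cW_x^\vee,R)$. By Schur's lemma, the evaluation map $A\otimes\cW_x^\vee\to R$ is injective, and it is a morphism of mixed Hodge structures.

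Now $R$ is a summand of the $H^1$ of a smooth variety, namely the double cover of the fibre defined by $\chi$. So its types are among $(1,0),(0,1),(1,1)$. If $(a,b)$ is a type of $A$, it follows that $a-s,\,b-t\in\{0,1\}$ for every type $(s,t)$ of $\cW$. This is impossible when the level is at least $2$. For the types $(1,0)$ and $(0,1)$, it forces $a=b=1$.
\end{proof}

Note that $\phi_*\chi=0$ when $\chi$ is nontrivial on the fibres.

\section{Fibre powers of elliptic surfaces}

In this section and the next, $r=1$. For an elliptic surface $\E\to Y$ we write $P_m(\E)=IH^1(Y,S^mL)$. We write $V$ for its $n$th fibre power over $U$, and $X$ for any toroidal model of $V$, with subscripts to match those of $\E$. We say that $\E$ is a \emph{pullback} of $\E_0\to Y_0$ if its generic fibre is obtained from that of $\E_0$ by base change along a nonconstant map $Y\to Y_0$, possibly an isomorphism. Then $P_m(\E_0)$ injects into $P_m(\E)$, by the trace map.

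A \emph{family} of elliptic surfaces consists of:
\begin{enumerate}
\item a smooth irreducible variety $\Lambda$, possibly a point;
\item a smooth projective curve $\mathcal{Y}\to\Lambda$ with connected fibres, and a nonempty divisor $S\subset\mathcal{Y}$ \'etale over $\Lambda$;
\item an elliptic curve $\E$ over $\cU=\mathcal{Y}-S$ whose $j$-invariant is nonconstant on each fibre $U_\lambda$ of $\pi:\cU\to\Lambda$.
\end{enumerate}
Its members are the associated surfaces $\E_\lambda\to Y_\lambda$. Any algebraic family of elliptic surfaces has this form over a dense open subset of its base. A \emph{base change} will mean an \'etale map $\Lambda'\to\Lambda$ with $\Lambda'$ irreducible. A point is \emph{very general} if it avoids a countable union of proper closed subvarieties.

We say that the family is \emph{induced from} an elliptic surface $\E_0\to Y_0$ if, after a base change, there is a rational map $\phi:\cU\dashrightarrow Y_0$ with $\E\cong\phi^*\E_0$ at the generic point. In that case we shrink the new base and enlarge $S$, so that $\phi$ and the isomorphism are defined on all of $\cU$. Each $\E_\lambda$ is then the pullback of $\E_0$ along $\phi_\lambda:Y_\lambda\to Y_0$.

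\begin{thm}\label{thm:main}
\
\begin{enumerate}
\item Suppose that a family is not induced from a nonextremal surface. Then for very general $\lambda$ and all $n$, the Hodge cycles on $V_\lambda$ are polynomials in divisor classes, and the Hodge conjecture holds for $V_\lambda$ and $X_\lambda$.
\item Every other family is induced from a surface $\E_0$ such that, for very general $\lambda$ and each $n$, the Hodge conjecture for $X_\lambda$ is equivalent to the Hodge conjecture for $X_0$.
\item There is a countable set $\cS$ of nonextremal surfaces such that the conclusions of (1) hold for every elliptic surface which is not a pullback of a member of $\cS$. If the Hodge conjecture holds for the $n$th fibre powers of the members of $\cS$, then it holds for $V$ and $X$ for every elliptic surface.
\end{enumerate}
\end{thm}

Two results are needed for the proof. The first rests on the Higgs bundle calculation of \cite[\S2]{A2}. The \emph{critical values} of a semistable surface are the values of $j$ at those points of good reduction where the period map to the upper half plane is ramified.

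\begin{lemma}\label{lemma:extremal}
\
\begin{enumerate}
\item The dimension of $Gr_F^pP_{2p-1}(\E)$ is the same for all $p\ge1$. It is zero if and only if $\E$ is extremal.
\item Any two semistable pullbacks of a nonextremal surface have a common critical value.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\E$ is semistable, with discriminant $S=Y-U$. Let $M=f_*\omega_{\E/Y}$, and let $\theta:M\to M^{-1}\otimes\Omega_Y^1(\log S)$ be the Higgs field. It is nonzero at the points of $S$, and its zeros are the ramification points of the period map. The $Gr_F^p$ of the logarithmic de Rham complex of $S^{2p-1}L$ is
$$M\xrightarrow{\ p\theta\ }M^{-1}\otimes\Omega_Y^1(\log S).$$
The quotient $H^1(U,S^{2p-1}L)/P_{2p-1}$ is a sum of copies of $\Q(-2p)$ \cite[\S13]{Z}. Therefore
\begin{equation}\label{eq:coker}
Gr_F^pP_{2p-1}(\E)\cong H^0(Y,\coker\theta),
\end{equation}
compatibly with pullback. In general, apply \eqref{eq:coker} on a Galois cover where the surface becomes semistable, and take invariants. This proves that the dimension is independent of $p$. For $p=1$, it is $h^{1,1}-\rho$ plus the Mordell--Weil rank \cite[lemmas 2.1, 2.6]{A2}, which gives (1).

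The right side of \eqref{eq:coker} is a $\C[j]$-module whose support is the set of critical values. Pullback maps between these modules are injective and $\C[j]$-linear. Given two semistable pullbacks of a nonextremal surface $\E_0$, embed their modules in that of a common pullback. The two images both contain $Gr_F^1P_1(\E_0)\neq0$, so their supports meet.
\end{proof}

For a family, the spaces $P_m(\E_\lambda)$ form a polarizable variation of Hodge structure $\cP_m\subset R^1\pi_*S^mL$ on $\Lambda$, with an integral structure. Let $\cI_m\subset\cP_m$ consist of the vectors with finite monodromy orbit. It is a subvariation by the theorem of the fixed part. Its formation commutes with base change, because the image of $\pi_1(\Lambda')$ has finite index in $\pi_1(\Lambda)$. If the family is induced from $\E_0$, then after the base change, $\phi^*P_m(\E_0)$ is a constant subvariation of $\cI_m$.

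\begin{prop}\label{prop:fixed}
Let $k$ be $\C$ or $\Qb$. For a family defined over $k$, one of the following holds.
\begin{enumerate}
\item[(a)] $\cI_m=0$ for all odd $m\ge3$, and $\cI_1$ is of type $(1,1)$.
\item[(b)] The family is induced from a surface $\E_0$, with $\E_0$, $\phi$ and the base change defined over $k$. After this base change, $\cI_m=\phi^*P_m(\E_0)$ for all odd $m\ge3$, and $\cI_1/\phi^*P_1(\E_0)$ is of type $(1,1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Omega$ be an algebraic closure of $k(\Lambda)$, and let $F$ be the function field of the curve $\cU\times_\Lambda\Spec\Omega$. It is the union of the fields $k(\cU')$, where $\cU'=\cU\times_\Lambda\Lambda'$ runs over base changes defined over $k$. Let $F_0$ be the algebraic closure of $k(j)$ in $F$. Since $k$ is algebraically closed and $j$ is transcendental over $\Omega$, the ring $F_0\otimes_{k(j)}\Omega(j)$ is a field. So it embeds in $F$, and
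$$[F_0:k(j)]\le[F:\Omega(j)]<\infty.$$
Thus $F_0=k(Y_0)$ for a curve $Y_0$, and after a base change $F_0\subset k(\cU)$. We get a rational map $\phi:\cU\dashrightarrow Y_0$. Because $F_0$ is algebraically closed in $F$, the generic fibre of $\phi$ is geometrically irreducible, and remains so after every further base change over $k$.

Choose an elliptic surface $\E_0\to Y_0$ over $k$ with invariant $j$. Since $j\ne0,1728$, the generic fibre of $\E$ is the quadratic twist of that of $\phi^*\E_0$ by some $d\in k(\cU)^*$. On a dense open set we have $L=\phi^*L_0\otimes\chi$, where $\chi$ is the local system defined by $\sqrt d$. For odd $m$ this gives
$$S^mL=\phi^*S^mL_0\otimes\chi.$$
There are two cases.

If $d\in F_0^*F^{*2}$, then after twisting $\E_0$ and making a base change, we may take $d=1$. The family is then induced from $\E_0$, and we will prove (b).

If $d\notin F_0^*F^{*2}$, we will prove (a). In this case $d$ is not a square in any of the fields $k(\cU')\otimes_{F_0}\overline F_0$. Indeed, by Galois theory every subextension of this field over $k(\cU')$ comes from an extension of $F_0$. So $\chi$ is nontrivial on the general fibre of $\phi$, after every base change over $k$.

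Fix an odd $m$. The assertions about $\cI_m$ can be checked at one point, after any further base change. Finite \'etale covers of $\Lambda$ are defined over $k$, so we may assume that $\cI_m$ is constant. Since $\pi_*S^mL=0$, the Leray spectral sequence of $\pi$ gives
\begin{equation}\label{eq:leraypi}
H^1(\cU,S^mL)\cong H^0(\Lambda,R^1\pi_*S^mL).
\end{equation}
By \cite[cor 5.1]{V}, there are dense open sets $\cU^\circ\subset\cU$ and $U_0\subset Y_0$ such that $\phi:\cU^\circ\to U_0$, $\cW=S^mL_0$ and $\chi$ satisfy the hypotheses of theorem \ref{thm:descent}. Choose $\lambda$ with $U_\lambda^\circ=U_\lambda\cap\cU^\circ$ nonempty. Let
$$J_0\subset J\subset H^1(U_\lambda^\circ,S^mL)$$
be the images of $H^1(U_0,S^mL_0\otimes\phi_*\chi)$ and $H^1(\cU^\circ,S^mL)$. By \eqref{eq:leraypi}, $\cI_{m,\lambda}\subset J$. By theorem \ref{thm:descent}, $J/J_0$ is zero if $m\ge3$, and of type $(1,1)$ if $m=1$. The same is then true of $\cI_{m,\lambda}/(\cI_{m,\lambda}\cap J_0)$.

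When $\chi$ is nontrivial on the fibres, $J_0=0$, and (a) follows. When $d=1$, strictness of the weight filtration gives $W_{m+1}J_0=\phi_\lambda^*P_m(\E_0)$. Hence $\cI_{m,\lambda}\cap J_0=\phi_\lambda^*P_m(\E_0)$, and (b) follows.
\end{proof}

Call $\E$ \emph{exceptional} if $\Hodge(P_{2p-1}(\E)(p))\ne0$ for some $p\ge2$. Exceptional surfaces are nonextremal, by lemma \ref{lemma:extremal}. Say that $\E_0$ \emph{controls} $\E$ if $\E$ is a pullback of $\E_0$, and the pullback map is bijective on $\Hodge(P_{2p-1}(p))$ for all $p\ge2$.

\begin{proof}[Proof of theorem \ref{thm:main}]
If $\E$ is not exceptional, then by proposition \ref{prop:leray} all Hodge cycles on $V$ lie in the spaces $\cD^p$. By proposition \ref{prop:toroidal}, all the conclusions of (1) hold for $\E$.

Suppose that $\E_0$ controls $\E$. By proposition \ref{prop:toroidal}, the choice of $U$ does not affect the validity of the conjecture, so we may take it to be the preimage of $U_0$. Proposition \ref{prop:leray} and the exactness of $\Hodge$ show that each Hodge cycle on $V$ is the sum of an element of $\cD^p$ and the pullback of a Hodge cycle on $V_0$. So the Hodge conjecture for $V_0$ implies it for $V$. The converse is lemma \ref{lemma:good}(2). By proposition \ref{prop:toroidal}, the conjectures for $X_0$ and $X$ are equivalent.

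Now consider a family. By \cite{CDK}, for very general $\lambda$ and all $p$, every Hodge cycle in $P_{2p-1}(\E_\lambda)(p)$ remains a Hodge cycle under parallel transport. Its monodromy orbit consists of vectors of fixed length in a definite lattice, so it lies in $\cI_{2p-1}$. Apply proposition \ref{prop:fixed} with $k=\C$. In case (a), the very general $\E_\lambda$ is not exceptional. In case (b), it is controlled by $\E_0$, so it is not exceptional if $\E_0$ is extremal. This proves (1). A family induced from a nonextremal surface has $\cI_3\neq0$ by lemma \ref{lemma:extremal}, so it is in case (b). This proves (2).

For (3), we claim that for each family there is a countable set of exceptional surfaces such that every exceptional member is controlled by one of them. One surface suffices for the very general members, as we have just seen. The other members belong to countably many families over bases of smaller dimension, so the claim follows by induction on $\dim\Lambda$. By spreading out, every elliptic surface is a member of a family defined over $\Qb$, and there are countably many such families. Let $\cS$ be the union of the corresponding sets. Both assertions of (3) now follow from the first two paragraphs.
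\end{proof}

\begin{rmk}
Part (1) contains \cite[thm 2.1]{A2}. For if a family is induced from a nonextremal $\E_0$, then $\kappa_\lambda$ kills $\phi_\lambda^*Gr_F^1P_1(\E_0)\ne0$ for $\lambda$ in a dense open set. Injectivity is an open condition, so $\kappa_\lambda$ is nowhere injective.
\end{rmk}

Here are some consequences which do not mention families.

\begin{cor}\label{cor:main}
The conclusions of theorem \ref{thm:main}(1) hold for:
\begin{enumerate}
\item all but countably many of the surfaces, up to isomorphism, which are not pullbacks along a map of degree $>1$;
\item all but countably many quadratic twists of any given elliptic surface;
\item every semistable surface whose critical values avoid a certain countable set $\Sigma\subset\C$, which is independent of the surface.
\end{enumerate}
Whenever these conclusions hold and $n\le4$, the Hodge conjecture holds for every smooth projective variety birational to $V$.
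\end{cor}

\begin{proof}
Item (1) is immediate from theorem \ref{thm:main}(3). For (2), all twists have the same $j$-invariant, and for each $\E_0\in\cS$ only finitely many maps $Y\to Y_0$ are compatible with $j$. For (3), choose a semistable pullback of each member of $\cS$, let $\Sigma$ be the set of all their critical values, and use lemma \ref{lemma:extremal}(2).

Any smooth projective model of $V$ is dominated by a succession of blow ups of $X$ along smooth centres. If $n\le4$, the centres have dimension $\le3$, so they satisfy the Hodge conjecture. The last statement follows from the blow up formula and lemma \ref{lemma:good}(2).
\end{proof}

For an example, take the following twists of the Legendre surface over the $t$-line:
\begin{equation}\label{eq:example}
\mathcal{R}_\lambda:\quad y^2=(t-\lambda)x(x-1)(x-t),\qquad\lambda\ne0,1.
\end{equation}
These are rational surfaces with fibres $I_2,I_2,I_2,I_0^*$ and Mordell--Weil rank one, so $\kappa_\lambda$ is never injective. By the corollary, the Hodge conjecture holds for all their fibre powers, for all but countably many $\lambda$. We now show that exceptional values do occur. The construction uses a pencil of quartics whose Ceresa cycles were studied by Buhler, Schoen and Top \cite{BST}.

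\begin{prop}
The surface $\mathcal{R}_4$ is exceptional. No finite set $\cS$ of nonextremal surfaces has the first property stated in theorem \ref{thm:main}(3).
\end{prop}

\begin{proof}
Let $Q=u^2+v^2+w^2$ and $G=u^2v^2+v^2w^2+w^2u^2$. The quartics $C_t:Q^2+(t-4)G=0$ are smooth over $U=\C-\{0,1,4\}$. They are preserved by the octahedral group $\Gamma\subset SO_3(\Q)$, whose standard representation we call $W$. The discriminant of the equation as a quadratic in $w^2$ is
$$(t-4)\bigl(t(u^2+v^2)^2-4u^2v^2\bigr).$$
It follows that $x=4u^2v^2/(u^2+v^2)^2$ is the $x$-coordinate of a nonconstant map, defined over $\C(t)$, from $C_t$ to the fibre of $\mathcal{R}_4$. Since $\Gamma$ acts on $H^0(C_t,\Omega^1)$ by $W$, the variation $H^1(C_t)$ is $L\otimes W$. We have
$$\wedge^3(L\otimes W)=S^3L\oplus\bigl(L(-1)\otimes\mathfrak{sl}(W)\bigr),$$
and the $\Gamma$-invariant part is $S^3L$. The primitive Ceresa normal function $\nu$ of the pencil is $\Gamma$-invariant. So its class is a Hodge cycle $\alpha\in P_3(\mathcal{R}_4)(2)$. As $S^3L$ has no invariants, $\alpha=0$ only if $\nu$ is torsion.

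Put $t=4-s^2$. The curves $Q=sz$, $z^2=G$ extend the pencil smoothly across $s=0$, where the fibre is hyperelliptic. The determinant of $S^2H^0(\Omega^1)\to H^0((\Omega^1)^{\otimes2})$ has a simple zero at $s=0$, so this family is transverse to the hyperelliptic locus. By a theorem of Harris \cite{H} (see also \cite{Ha}), the derivative of the Ceresa normal function is nonzero in directions transverse to that locus. Hence $\alpha\ne0$.

On the third fibre power, $\alpha$ is not in $\cD^2$. Indeed, fibrewise inversion acts by $-1$ on $H^1(U,R^{2p-1})$ and by $+1$ on $H^0(U,R^{2p})$. So in the notation of proposition \ref{prop:leray}, the anti-invariant part of $\cD^2$ lies in $H^1(U,N)$, whereas $\alpha\in H^1(U,N')$. The same holds after pullbacks and isogenies.

The pullback of $\mathcal{R}_4$ to the $s$-line is semistable. Its only critical value is $j_0=35152/9$, attained at $s=0$. For a prime $l$, pass to the curve parameterizing subgroups of order $l$ in the fibres, and divide by the tautological subgroup. This cover is \'etale over the points of good reduction. We obtain a semistable surface whose critical values are the invariants $l$-isogenous to $j_0$, and whose Hodge cycles are not generated by divisors. Since $j_0$ is not integral, it is not a CM invariant, so these sets of critical values are disjoint for different $l$. By lemma \ref{lemma:extremal}(2), no two of these surfaces are pullbacks of the same nonextremal surface.
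\end{proof}

\begin{rmk}
Baldi, Binyamini and Urbanik have recently shown that Hodge generic algebraic points are dense in any family defined over $\Qb$ \cite[thm 1.3]{BBU}. For such a family and a fixed $n$, their result allows $\lambda$ to be chosen algebraic in theorem \ref{thm:main}(1). We will not use this.
\end{rmk}

\section{Tate cycles on fibre powers}

We now work in the Galois setting.

\begin{thm}\label{thm:tate}
Let $\E$ be an elliptic surface over a finitely generated field $K\subset\C$. Suppose that $\E_\C$ is not a pullback of a nonextremal surface defined over $\Qb$. Then the Tate conjecture holds for $V$ and $X$, for all $n$ and all $\ell$.
\end{thm}

\begin{thm}\label{thm:hilbert}
Consider a family defined over a number field $K$, which over $\C$ is not induced from a nonextremal surface. Fix $\ell$.
\begin{enumerate}
\item For $\lambda$ outside a thin subset of $\Lambda(K)$, the Tate conjecture holds for $V_\lambda$ and $X_\lambda$ for all $n$.
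\item If $\dim\Lambda=1$, then for given $n$ and $\delta$, it holds for all but finitely many $\lambda$ of degree at most $\delta$ over $K$.
\end{enumerate}
\end{thm}

Both will be deduced from the next lemma. Consider a family defined over a number field, and apply proposition \ref{prop:fixed} with $k=\Qb$. Let $\Lambda^\circ$ be $\Lambda$ in case (a), and the image of the base change in case (b). It is a dense open set defined over $\Qb$.

\begin{lemma}\label{lemma:tate}
Assume that (a) holds, or that (b) holds with $\E_0$ extremal. Let $\lambda\in\Lambda^\circ$ be rational over a finitely generated field $K$ of definition of the family. Suppose that for $1\le 2q-1\le n$, the image of $G_K$ in $GL(P_{2q-1}(\E_\lambda)(q))$ contains a subgroup of finite index in the monodromy group of $\cP_{2q-1}$. Then $V_\lambda$ and $X_\lambda$ are good.
\end{lemma}

\begin{proof}
Let $m=2q-1\le n$, $P=P_m(\E_\lambda)(q)$ and $I=\cI_{m,\lambda}(q)$. The subspace $I$ is $G_K$-stable, because the geometric fundamental group of $\Lambda$ is normal in the arithmetic one. The monodromy is semisimple \cite[4.2]{D2}. So no subgroup of finite index in the monodromy group acts through a finite group on a nonzero subquotient of $P/I$. By the hypothesis on $G_K$, the module $P/I$ is null.

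In case (b), we claim that $P_m(\E_0)(q)$ is null. As in \cite{Sc}, $H^1(U_0,S^mL_0)$ is an isotypic part of the $H^{m+1}$ of the $m$th fibre power of $\E_0|_{U_0}$, for the action of $\{\pm1\}^m\rtimes\mathfrak S_m$. Choose an equivariant smooth compactification $Z$ over a number field, with normal crossing boundary, and let $\tilde D$ be the normalization of the boundary. Then $P_m(\E_0)$ is the corresponding isotypic part of the cokernel of the Gysin map $H^{m-1}(\tilde D)(-1)\to H^{m+1}(Z)$. By \cite{F2}, $P_m(\E_0)(q)$ is Hodge--Tate at the places over $\ell$, and the weight $0$ has multiplicity $\dim Gr_F^qP_m(\E_0)$. This is zero by lemma \ref{lemma:extremal}. A representation with finite image has only the weight $0$, so the claim follows.

Enlarge $K$ so that $\phi_\lambda$ is defined over it in case (b). By proposition \ref{prop:fixed}, $I$ is null for $m\ge3$. For $m=1$, the Hodge structure $\cI_{1,\lambda}$ is the sum of a part of type $(1,1)$ and, in case (b), of $\phi_\lambda^*P_1(\E_0)$. The first part consists of divisor classes, so the image of $I$ in $H^1(U_\lambda,L)(1)/D_1$ is null. All the summands in proposition \ref{prop:leray} are therefore null, and proposition \ref{prop:toroidal} completes the proof.
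\end{proof}

\begin{proof}[Proof of theorem \ref{thm:tate}]
Let $K_0$ be the algebraic closure of $\Q$ in $K$. Spread $\E$ out to a family over a $K_0$-variety $\Lambda$ with function field $K$. The inclusion $K\subset\C$ gives a point $\lambda$ with $\E_\lambda=\E_\C$. It lies in every dense open set defined over $\Qb$, and in particular in $\Lambda^\circ$. So in case (b), $\E_\C$ is a pullback of $\E_0$, which must be extremal. Since $G_K$ surjects onto the arithmetic fundamental group of $\Lambda$, lemma \ref{lemma:tate} applies.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:hilbert}]
The first assumption of lemma \ref{lemma:tate} holds. Spread the family out over a regular connected scheme $\Lambda_\Z$ of finite type over $\Z[1/\ell]$, in such a way that $\mathcal{Y}$ remains smooth and projective, $S$ remains \'etale, and $\E$ remains an elliptic curve over $\cU$. The generic characteristic is zero, so lisse sheaves on $\cU$ are tame along $S$. Their direct images $R^1\pi_*$ are therefore lisse and compatible with base change \cite[4.7]{K}. Let $G$ be the image of $\Pi=\pi_1(\Lambda_\Z)$ in
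$$\prod_{q\ge1}GL\bigl(H^1(U_{\bar\eta},S^{2q-1}L_{\Q_\ell})(q)\bigr),$$
where $\bar\eta$ is the geometric generic point.

We show that $G$ has an open normal subgroup which is a finitely generated pro-$\ell$ group. The sheaves $S^{2q-1}L_{\F_\ell}(q)$ come from representations of the finite group $GL_2(\F_\ell)$. So they are all successive extensions of a fixed finite set of sheaves $\mathcal{F}_i$. Let $\Pi'\subset\Pi$ be the open normal subgroup which acts trivially on $\mu_\ell$ and on each $H^1(U_{\bar\eta},\mathcal{F}_i)$. For every $q$, it acts unipotently on $H^1(U_{\bar\eta},S^{2q-1}L_{\F_\ell})(q)$, which contains the reduction modulo $\ell$ of $H^1(U_{\bar\eta},S^{2q-1}L_{\Z_\ell})(q)$. Hence its image $G'\subset G$ is pro-$\ell$. The group $\Hom(\Pi',\F_\ell)$ is finite by Kummer theory, because a regular scheme of finite type over $\Z$ has finitely generated unit and Picard groups. So $G'$ is finitely generated.

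We can now argue as in \cite[10.6]{Se}. The Frattini subgroup $\Phi$ of $G'$ is open and normal in $G$, and a closed subgroup of $G$ which surjects onto $G/\Phi$ is all of $G$. The points $\lambda\in\Lambda(K)$ for which $G_K\to G/\Phi$ is not surjective form a thin set. At all other points of $\Lambda^\circ$, lemma \ref{lemma:tate} applies for every $n$. This proves (1).

For (2), we use the theorem of Cadoret and Tamagawa \cite[thm 1.1]{CT}. It concerns an $\ell$-adic representation of the fundamental group of a curve over $K$ whose geometric image has perfect Lie algebra. It states that for all but finitely many points of bounded degree, the image of the Galois group of the point is open in the image of the representation. This applies to $\bigoplus_{2q-1\le n}\cP_{2q-1}(q)$, whose connected algebraic monodromy group is semisimple \cite[4.2.9]{D2}. Lemma \ref{lemma:tate} then gives (2).
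\end{proof}

\begin{cor}
The Tate conjecture holds for $V$ and $X$, for all $n$, in the following cases.
\begin{enumerate}
\item $\E$ is semistable with transcendental critical values, and $\ell$ is arbitrary.
\item $\E$ is a quadratic twist of a surface over $\Qb$, by a function with odd order at some point which is not defined over $\Qb$, and $\ell$ is arbitrary.
\item $\ell=2$ and $\E$ is the surface $\mathcal{R}_\lambda$ of \eqref{eq:example}, where $\lambda\in\Q$ and $-1,2,\lambda,\lambda-1$ are independent in $\Q^*/\Q^{*2}$. For example, $\lambda=6$.
\end{enumerate}
\end{cor}

\begin{proof}
A surface over $\Qb$ has a semistable pullback over $\Qb$, whose critical values are algebraic. So (1) follows from theorem \ref{thm:tate} and lemma \ref{lemma:extremal}(2). In (2), suppose that $\E$ were a pullback of a surface $\E_0$ over $\Qb$. The map $Y\to Y_0$ is compatible with $j$, so it would be defined over $\Qb$. Then $\E$ would have good reduction at the given point, which is false.

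In (3), the members of the family are pairwise distinct twists. As in the proof of corollary \ref{cor:main}(2), the family is not induced from any surface. So it is in case (a), and $\Lambda^\circ=\Lambda$. In the last proof we can take
$$\Lambda_\Z=\Spec\Z\Bigl[\lambda,\frac1{2\lambda(\lambda-1)}\Bigr].$$
The sheaf $L_{\F_2}$ is constant. So is $R^1\pi_*\F_2$, with basis the Kummer classes of $t$, $t-1$ and $t-\lambda$. Thus $G$ is itself pro-$2$. By Kummer theory, $\Hom(\Pi,\F_2)$ has the basis $-1,2,\lambda,\lambda-1$. The hypothesis makes $\Hom(G,\F_2)\to\Hom(G_\Q,\F_2)$ injective. Hence $G_\Q\to G$ is surjective, and lemma \ref{lemma:tate} applies.
\end{proof}

\section{Fibre products with distinct factors}\label{sec:distinct}

Let $\E_1,\ldots,\E_r$ be families over the same $\cU\to\Lambda$, with pairwise nonisogenous geometric generic fibres. The same then holds for the surfaces $\E_{i,\lambda}$ when $\lambda$ is very general, since there are countably many modular equations to avoid. Choose equations $y^2=x^3+a_ix+b_i$ over $\C(\cU)$, and let $d_i=b_i/a_i$. Then $\E_i$ is generically the twist by $d_i$ of the curve
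\begin{equation}\label{eq:standard}
y^2=x^3+c_ix+c_i,\qquad c_i=a_i^3/b_i^2,
\end{equation}
which is defined over $\C(c_i)=\C(j_i)$. Let $F$ be the function field of the geometric generic fibre of $\cU\to\Lambda$, and let $F_0$ be the algebraic closure of $\C(j_1,\ldots,j_r)$ in $F$.

\begin{thm}\label{thm:distinct}
Suppose that no product of an odd number of the $d_i$ lies in $F_0^*F^{*2}$. Then for very general $\lambda$, the Hodge conjecture holds for every fibre product over $U_\lambda$ of copies of $\E_{1,\lambda},\ldots,\E_{r,\lambda}$, and for its toroidal models.
\end{thm}

\begin{proof}
Fix $\mm$ with $|\mm|$ odd and at least $3$. Let $\cI_\mm$ be the part with finite monodromy of the variation formed by the $P_\mm$. After a base change, we may assume that it is constant. Let $B$ be a smooth variety whose function field is the algebraic closure of $\C(j_1,\ldots,j_r)$ in $\C(\cU)$. After shrinking $B$, we get a smooth fibre bundle $\phi:\cU^\circ\to B$ with connected fibres, where $\cU^\circ\subset\cU$ is dense and open. We can arrange that $S^\mm=\phi^*\cW\otimes\chi$ on $\cU^\circ$. Here $\cW$ is the corresponding variation for the curves \eqref{eq:standard}, and $\chi$ is defined by the square root of $\prod d_i^{m_i}$.

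The variation $\cW$ is absolutely irreducible of level $|\mm|$. As in proposition \ref{prop:fixed}, the hypothesis makes $\chi$ nontrivial on the fibres of $\phi$. So $H^1(\cU^\circ,S^\mm)=0$ by theorem \ref{thm:descent}. By the analogue of \eqref{eq:leraypi}, the classes in $\cI_\mm$ extend to $\cU$. For general $\lambda$ they inject into $H^1(U_\lambda\cap\cU^\circ,S^\mm)$, so $\cI_\mm=0$. As in the proof of theorem \ref{thm:main}, it follows that none of these $P_\mm$ has nonzero Hodge cycles at a very general point. Now apply propositions \ref{prop:leray} and \ref{prop:toroidal}.
\end{proof}

\begin{cor}
Let $M_1,\ldots,M_r$ be line bundles of positive degree on a curve $Y$, with $M_i^4$ and $M_i^6$ globally generated. For a very general point of
$$\Lambda=\bigoplus_i H^0(M_i^4)\oplus H^0(M_i^6),$$
the Hodge conjecture holds for the toroidal models of all fibre products of copies of the $r$ Weierstrass fibrations $y^2=x^3+a_ix+b_i$. In particular, this applies to very general rational elliptic surfaces and elliptic K3 surfaces.
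\end{cor}

\begin{proof}
General sections $a_i,b_i$ have zeros but no common zeros, so $j_i$ is nonconstant. Thus we have families over a dense open subset of $\Lambda$. Trivialize the $M_i$ on a dense open set $Y^\circ$. Evaluation gives a dominant map $ev:Y^\circ\times\Lambda\to\mathbb{A}^{2r}$, and the function field of $\mathbb{A}^{2r}$ is freely generated by the $j_i$ and $d_i$. In particular the generic fibres are pairwise nonisogenous.

Suppose that a nonempty product $d$ of distinct $d_i$ equals $eh^2$, with $e\in F_0^*$ and $h\in F^*$. Adjoin to the function field of $\mathbb{A}^{2r}$ a root $e$ of the minimal polynomial of $e$ over $\C(j_1,\ldots,j_r)$, and then a square root of $d/e$. The $d_i$ are independent variables over $\C(j_1,\ldots,j_r,e)$. So this defines a connected finite \'etale cover $Z\to A$, of degree at least $2$, of a dense open set $A\subset\mathbb{A}^{2r}$. Let $Z_\lambda$ be its pullback along $ev(\cdot,\lambda)$. Since $Z$ has the $F$-point $(e,h)$, the cover $Z_\lambda$ is nonempty and has a section for all $\lambda$ in a dense open set $\Lambda_1$. For such $\lambda$ it is disconnected.

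Choose $\lambda_1\in\Lambda_1$ and $y_1\in Y^\circ$ with $ev(y_1,\lambda_1)\in A$. Let $\Lambda_2$ be the affine subspace of $\Lambda$ defined by $ev(y_1,\lambda)=ev(y_1,\lambda_1)$. The linear systems $|M_i^4|$ and $|M_i^6|$ define finite maps, so for all but finitely many $y$ the affine linear map $ev(y,\cdot):\Lambda_2\to\mathbb{A}^{2r}$ is surjective. It follows that the pullback of $Z$ to $Y^\circ\times\Lambda_2$ is smooth and connected. It has a section over $\{y_1\}\times\Lambda_2$, where $ev$ is constant. Its generic fibre over $\Lambda_2$ is therefore a connected curve with a rational point, and so it is geometrically connected. Then $Z_\lambda$ is connected for general $\lambda\in\Lambda_2$. This is a contradiction, since $\Lambda_2$ meets $\Lambda_1$. So theorem \ref{thm:distinct} applies.
\end{proof}

\end{document}
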